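# A short proof that compatible systems of mod $p$ characters come from Hecke characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare proved that every strictly compatible system of one-dimensional mod $\wp$ Galois representations of a number field arises from an algebraic Hecke character. We prove this in full generality by working modulo $n$-th powers with a single auxiliary element. The only deep input is Artin's reciprocity law. The proof needs no density theorem, no support theorem, no theorem of Chevalley on units, and no argument to bound the conductors.

## 1. The theorem

Let $K$ and $L$ be number fields, $S$ a finite set of places of $K$, and $T$ a finite set of primes of $L$. A prime $\wp$ of $L$ has residue field $\mathbf F_\wp$, whose characteristic is always denoted $p$.

A *strictly compatible system* consists of continuous characters $\rho_\wp:G_K\to\mathbf F_\wp^\times$ for $\wp\notin T$, and elements $f(r)\in L$ for the primes $r\notin S$, such that:

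* **(a)** $\rho_\wp$ is unramified outside $S$ and the places above $p$;
* **(b)** if $r\notin S$, $\wp\notin T$, $r\nmid p$, and $f(r)$ is integral at $\wp$, then $\rho_\wp(\mathrm{Frob}_r)=f(r)\bmod\wp$.

This is [K03, Definition 1] in dimension one, with $f_r(X)=X-f(r)$. The $f(r)$ are not assumed to be algebraic integers, and the conductors are not assumed to be bounded.

Fix a finite Galois extension $E\subset\mathbf C$ of $\mathbf Q$ containing $L$ and a copy of $K$. Let $\Sigma$ be the set of embeddings $K\to E$, and write
$$x^{\mathbf k}=\prod_{\sigma\in\Sigma}\sigma(x)^{k_\sigma}\qquad(x\in K^\times,\ \mathbf k\in\mathbf Z^\Sigma).$$
For a nonzero ideal $\mathfrak m$ of $\mathcal O_K$, let $I^{\mathfrak m}$ be the group of fractional ideals prime to $\mathfrak m$. Let $K_{\mathfrak m}$ be the group of totally positive $x\in K^\times$ with $x\equiv1 \pmod{\mathfrak m}$, in the multiplicative sense.

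An *algebraic Hecke character* with values in $L$ is a homomorphism $\chi:I^{\mathfrak m}\to L^\times$ such that, for some $\mathbf k$,
$$\chi((x))=x^{\mathbf k}\qquad\text{for all }x\in K_{\mathfrak m}.$$
For every $\wp$, Weil [W] attaches to $\chi$ a continuous character $\chi_\wp:G_K\to\mathcal O_{L_\wp}^\times$. At each prime $r\nmid\mathfrak mp$ it is unramified and satisfies $\chi_\wp(\mathrm{Frob}_r)=\chi(r)$. Section 5 recalls this construction and matches it with the idelic language of [K03].

**Theorem** (Khare [K03, Theorem 1]). *For every strictly compatible system there is an algebraic Hecke character $\chi$ such that $\rho_\wp=\chi_\wp\bmod\wp$ for every $\wp\notin T$.*

## 2. Earlier proofs, and what is new

Serre [Se] proved a result of this kind assuming that the inertial weights are bounded. Khare treated $K=\mathbf Q$ with bounded conductor in [K96], using results towards Artin's primitive root conjecture. He proved the theorem above in [K03] and extended that proof to abelian semisimple systems in [K05]. Böckle [B] extended the result to all global fields. The related problem of recognising power maps from their reductions is studied in [KP] and [J].

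The simplest earlier proof of the full theorem known to me is that of [K03]. It has six stages.

1. Reduce to $K$ Galois over $\mathbf Q$ by a descent lemma, which uses Chevalley's theorem on congruence subgroups of units.
2. Generalise the support theorem of Corrales-Rodrigáñez and Schoof [CS], using Kummer towers and the Frobenius density theorem.
3. Apply it to generators of split principal primes, and to products of two such generators. This determines $f$ on those primes up to roots of unity.
4. Use Chebotarev's theorem and the descent lemma to show that a power of the system comes from a Hecke character.
5. Deduce that the conductors are bounded.
6. Repeat stages 3 and 4 with this bound to remove the roots of unity.

The contribution of this note is a proof in which stages 1, 4, 5 and 6 disappear, and stages 2 and 3 are replaced by a weaker lemma and one congruence. Three changes make this possible.

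* **The infinity type is defined in advance.** It is read off from the valuations of $f(a)$ for one element $a$, supplied by weak approximation. We then only need relations modulo $n$-th powers, so no support theorem is required.
* **All principal ideals in a ray are treated at once.** No element has to generate a prime ideal. Thus we never need to find primes in ray classes or to change the field $K$.
* **The exponent $n=|\mu(E)|$ is used alongside the large primes.** Large prime exponents determine an element of $E^\times$ only up to a root of unity. This one extra exponent removes the ambiguity, and it costs only a fixed congruence condition at $S$. That condition supplies the modulus of the Hecke character.

Two ideas are inherited. Turning power residue conditions into an inclusion of Kummer extensions goes back at least to Schinzel [Sc], and is used in [CS], [K03] and [K05]. Comparing exponents on a product by means of a split prime is in [K03]. No result of those papers is assumed here.

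## 3. Standard facts

We use the two halves of Artin's reciprocity law [T] and the Kummer correspondence [L, VI §8], in the following forms.

* **(A)** A continuous homomorphism $\rho$ from $G_K$ to a finite abelian group has continuous local components $\rho_v$ on $K_v^\times$, and $\prod_v\rho_v(x)=1$ for $x\in K^\times$. At an unramified prime, $\rho_v(x)=\rho(\mathrm{Frob}_v)^{\mathrm{ord}_v x}$.
* **(B)** The Artin map is surjective: the Galois group of a finite abelian extension of number fields is generated by the Frobenius elements of the unramified primes outside any given finite set.
* **(C)** Let $F$ be a number field containing $\mu_n$, and let $\Delta$ be a subgroup of $F^\times$. An element of $F^\times$ that is an $n$-th power in $F(\Delta^{1/n})$ lies in $\Delta F^{\times n}$.

We also use weak approximation, the finite generation of $\mathcal O_E^\times$, and the elementary fact that infinitely many rational primes split completely in $E$.

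Finally, $\mathrm{Gal}(E/\mathbf Q)$ acts transitively on the primes of $E$ above a rational prime $p$. This gives:

* **(D)** For a prime $P$ of $E$ above $p$, the map $\sigma\mapsto\sigma^{-1}(P)$ sends $\Sigma$ onto the set of primes of $K$ above $p$. If $p$ splits completely in $E$, it is a bijection, by counting.

## 4. Proof of the theorem

Add the infinite places to $S$. Each $f(r)$ is nonzero, since otherwise (b) would give $\rho_\wp(\mathrm{Frob}_r)=0$ for some $\wp$. Extend $f$ multiplicatively to the fractional ideals prime to $S$, and write $f(x)$ for $f((x))$.

Let $w$ be the number of roots of unity in $E$. Let $U$ be the group of $x\in K^\times$ that are units at the finite places of $S$ and are $w$-th powers in $K_v$ for every $v\in S$. Put
$$\mathcal N=\{w\}\cup\{\text{odd primes }\ell:\ \ell\nmid Nv\,(Nv-1)\text{ for every finite }v\in S\},$$
where $Nv$ is the order of the residue field at $v$. This set has three properties.

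**(i)** *If $x\in U$, $n\in\mathcal N$ and $v\in S$, then $x$ is an $n$-th power in $K_v$.*

For $n=w$ this is the definition of $U$. For $n=\ell$, the $\ell$-th power map is surjective on $\mathbf R^\times$, on $\mathbf C^\times$, and on $\mathcal O_v^\times$ for finite $v\in S$.

**(ii)** *If $n\in\mathcal N$, then $[E(\mu_n):E]$ is prime to $n$.*

The degree is $1$ for $n=w$, and it divides $\ell-1$ for $n=\ell$.

**(iii)** *If $c\in E^{\times n}$ for every $n\in\mathcal N$, then $c=1$.*

The valuations of $c$ are divisible by infinitely many primes, so $c$ and its roots are units. As $\mathcal O_E^\times$ is finitely generated, $c$ is a root of unity. Write $c=y^w$ with $y\in E$. Then $y$ is a root of unity in $E$, so $c=1$.

### Step 1. A relation modulo $n$-th powers

**Lemma.** *For $x\in U$ and $n\in\mathcal N$ there is $\mathbf m\in\mathbf Z^\Sigma$ with $f(x)\in x^{\mathbf m}E^{\times n}$.*

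*Proof.* Put $F=E(\mu_n)$ and $M=F(\sigma(x)^{1/n}:\sigma\in\Sigma)$. Let $P$ be a prime of $M$ with residue field $\kappa$, lying above the prime $\wp$ of $L$. Discarding finitely many $P$, we may assume that:

* $\wp\notin T$, $p\nmid n$, and no place of $S$ lies above $p$;
* $x$ is a unit at every place above $p$;
* $f(r)$ is a $\wp$-unit for every prime $r$ occurring in $(x)$.

Let $\rho_v$ be the local components of $\rho_\wp$. By (a), (b) and (A),
$$f(x)\bmod P=\prod_{v\in S}\rho_v(x)^{-1}\prod_{v\mid p}\rho_v(x)^{-1}\qquad\text{in }\kappa^\times .$$

Each factor on the right is an $n$-th power in $\kappa^\times$. For $v\in S$ this follows from (i). For $v\mid p$, choose $\sigma$ with $\sigma^{-1}(P)=v$ by (D), and let $t$ be the order of $\sigma(x)$ in $\kappa^\times$. Then $x^t\equiv1\pmod v$. The principal units at $v$ form a pro-$p$ group and $p\nmid|\kappa^\times|$, so $\rho_v(x)^t=1$. Since $\kappa^\times$ is cyclic, $\rho_v(x)$ is a power of $\sigma(x)\bmod P$, which is an $n$-th power by the definition of $M$.

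Thus $f(x)$ is a nonzero $n$-th power modulo almost every $P$. By Hensel's lemma, almost every $P$ splits completely in the cyclic extension $M(f(x)^{1/n})/M$. By (B), this extension is trivial.

By (C), $f(x)=x^{\mathbf m}z^n$ for some $\mathbf m\in\mathbf Z^\Sigma$ and $z\in F^\times$. The element $c=z^n$ lies in $E$, and $c^{[F:E]}=N_{F/E}(z)^n$. By (ii), $c\in E^{\times n}$. ∎

### Step 2. One element fixes all the exponents

Choose a rational prime $q$ that splits completely in $E$ and lies under no place of $S$. Fix a prime $\mathfrak q$ of $K$ above $q$. The conditions defining $U$ are open conditions at the places of $S$. So weak approximation gives $a\in U$ with valuation $1$ at $\mathfrak q$ and valuation $0$ at the other primes above $q$.

For each $\sigma\in\Sigma$, choose a valuation $\nu_\sigma:E^\times\to\mathbf Z$ above $q$ with $\nu_\sigma\circ\sigma=\mathrm{ord}_{\mathfrak q}$. By (D), $\nu_\sigma(\tau(a))=0$ for $\tau\ne\sigma$. Hence $\nu_\sigma(a^{\mathbf m})=m_\sigma$ for every $\mathbf m$. Define $\mathbf k\in\mathbf Z^\Sigma$ by
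$$k_\sigma=\nu_\sigma(f(a)).$$

Let $x\in U$ be a unit at all primes above $q$, so that $\nu_\sigma(x^{\mathbf m})=0$ for every $\mathbf m$. Let $n\in\mathcal N$. The lemma applied to $x$ gives $\nu_\sigma(f(x))\equiv0\pmod n$. Applied to $ax$, it gives $f(ax)\in(ax)^{\mathbf m}E^{\times n}$ for some $\mathbf m$. Taking valuations,
$$m_\sigma\equiv\nu_\sigma(f(ax))=k_\sigma+\nu_\sigma(f(x))\equiv k_\sigma\pmod n .$$

Therefore $f(ax)/(ax)^{\mathbf k}\in E^{\times n}$ for every $n\in\mathcal N$. By (iii), $f(ax)=(ax)^{\mathbf k}$. The case $x=1$ gives $f(a)=a^{\mathbf k}$. Dividing, we obtain
$$f(x)=x^{\mathbf k}\qquad\text{for all }x\in U\text{ that are units above }q.\tag{$*$}$$

### Step 3. Conclusion

Put
$$\mathfrak m=q\prod_{v\in S\text{ finite}}v^{\,2\,\mathrm{ord}_v(w)+1}.$$
Hensel's lemma gives $K_{\mathfrak m}\subset U$. So $(*)$ says that $\chi=f|_{I^{\mathfrak m}}$ is an algebraic Hecke character.

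Let $\wp\notin T$ be arbitrary. For every prime $r\nmid\mathfrak mp$, the element $f(r)=\chi_\wp(\mathrm{Frob}_r)$ is a $\wp$-adic unit. Hence (b) applies, and $\rho_\wp$ agrees with $\chi_\wp\bmod\wp$ on $\mathrm{Frob}_r$. By (B), the two characters are equal. This proves the theorem. ∎

## 5. Two remarks

**The idelic formulation.** We recall the standard dictionary, to confirm that the conclusion is the one in [K03, §4.1]. Let $J_{\mathfrak m}$ be the open group of ideles that are positive at the real places and congruent to $1$ modulo $\mathfrak m$ at the primes dividing $\mathfrak m$. Then $K^\times\cap J_{\mathfrak m}=K_{\mathfrak m}$, and $\mathbf A_K^\times=K^\times J_{\mathfrak m}$ by weak approximation.

Write $(z)$ for the ideal of an idele $z$, and fix a prime $P$ of $E$ above $\wp$. Extend $x\mapsto x^{\mathbf k}$ continuously to $(K\otimes\mathbf R)^\times$ and to $(K\otimes\mathbf Q_p)^\times$. The two characters
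$$z\mapsto\chi((z))\,z_\infty^{-\mathbf k}\in\mathbf C^\times,\qquad z\mapsto\chi((z))\,z_p^{-\mathbf k}\in E_P^\times$$
of $J_{\mathfrak m}$ are trivial on $K_{\mathfrak m}$. They therefore define continuous characters of $\mathbf A_K^\times/K^\times$.

The first is a Hecke character in the sense of [K03, Definition 3], of infinity type $-\mathbf k$ in the sign convention used there. The second is the $\wp$-adic character that [K03] attaches to it, and class field theory turns it into $\chi_\wp$. It sends a uniformiser at $r\nmid\mathfrak mp$ to $\chi(r)$. Its values are units because $G_K$ is compact, and they lie in $L_\wp$ by (B) and continuity.

**Weaker hypotheses.** Steps 1 and 2 use (b) only through the following consequence: for each fixed $r$, the congruence $\rho_\wp(\mathrm{Frob}_r)=f(r)\bmod\wp$ holds for all but finitely many $\wp$. So $f|_{I^{\mathfrak m}}$ is also a Hecke character when the system is only weakly compatible.

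One may even let $T$, and the exceptional set for each $r$, have Dirichlet density zero. The primes $P$ discarded in the lemma then have density zero, and Chebotarev's theorem replaces (B) there. This recovers the variants noted in [K03, §4.3, Remarks 3 and 4].
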